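# Marginal Likelihoods of Mixture Models Cannot Be Computed Efficiently from Posterior Samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-standing aim in Bayesian mixture modelling is to turn posterior samples into an accurate marginal likelihood at a cost polynomial in the number of components $G$. We show that this is impossible in general, even with exact and independent samples. First, any estimator based on samples and density evaluations needs $(G!)^{1/2-\varepsilon}$ of them, even if an exponential error is tolerated, the labels have been perfectly unswitched, and the posterior is extremely close to a single log-concave mode and its relabelled copies. This bound is unconditional. Second, we consider bivariate Gaussian mixtures with conjugate priors and allow arbitrary algorithms. Under a standard cryptographic assumption, no polynomial-time algorithm can approximate the marginal likelihood or select a nearly optimal $G$, even with posterior samples from every candidate model.

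## 1 Introduction

The Bayesian way to choose the number of components $G$ of a mixture is to compare the marginal likelihoods $Z(G)$. In practice, a Markov chain Monte Carlo (MCMC) sample is drawn for each $G$ and then converted into an estimate of $Z(G)$. This article is about the cost of the conversion.

**Marginal likelihood estimation.** A mixture posterior is invariant under the $G!$ permutations of the labels. Neal (1999) pointed out that an estimator which sees only one labelling is wrong by a factor that depends on the overlap between relabelled modes. Averaging over all permutations removes the error at a factorial cost (Berkhof et al., 2003; Lee and Robert, 2016).

Metodiev et al. (2025) ask for an estimator that is at once precise, generic and efficient for large $G$, and they suggest that the factorial is the central obstacle. Their truncated harmonic mean estimator (THAMES) skips most permutations, but pays in variance when components overlap. It has remained open whether some better estimator meets all three requirements.

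**Our results.** We answer this question negatively in two ways.

- **The factorial is unavoidable for generic estimators.** They need $(G!)^{1/2-\varepsilon}$ draws or evaluations, even for posteriors with essentially one mode up to relabelling. The cost remains superpolynomial with one scalar parameter per component.
- **Exploiting the model does not remove the difficulty.** For conjugate Gaussian mixtures in any fixed dimension $d\ge2$, estimating $Z(G)$ and choosing $G$ are both intractable under a standard assumption, even when posterior simulation is free.

**Outline of the paper.** Section 2 reviews related work. The theorems are stated in Section 3 and discussed in Section 4. Supplements A and B contain the proofs.

## 2 Previous work relating to the cost of marginal likelihood estimation

The normalising constant of a log-concave density can be approximated in polynomial time (Dyer et al., 1991; Lovász and Vempala, 2006). Ge et al. (2020) give polynomial lower bounds in that setting. For multimodal targets, Koehler et al. (2025) and Lee and Santana-Gijzen (2025) use samples or warm starts to obtain sampling guarantees that are polynomial in the number of modes, which here can be $G!$. Hairault et al. (2022) study mixture estimators that scale well in experiments, using the allocation vectors.

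Known hardness results do not settle our question.

- The exponential bound of Ge et al. (2018) hides a mode, which a posterior draw would reveal.
- Reductions from clustering (Mahajan et al., 2012; Tosh and Dasgupta, 2019) hide a good partition, which a posterior draw would also reveal.
- Eldan (2011) shows that polynomially many random points do not determine the volume of a convex body, but allows no density evaluations.
- Block and Shetty (2026) separate sampling from normalisation when the draws come from a proposal distribution.

The equivalence of sampling and counting (Jerrum et al., 1986) does not apply either. It needs samples from conditioned problems as well as from the posterior itself.

Our proofs adapt several existing ideas. Hiding a subgroup behind a birthday bound goes back to Simon (1997). Permutation groups whose elements move many points appear in this role in Kempe et al. (2007). The planar construction follows the style of Dyer and Frieze (1986), Hunt et al. (1998) and Mahajan et al. (2012). Hiding the rank of a matrix is standard in pairing-based cryptography (Escala et al., 2013).

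## 3 Methods

### 3.1 A factorial lower bound for generic estimators

Consider the location mixture
$$Y_i\mid\theta\ \overset{\text{i.i.d.}}{\sim}\ \frac1G\sum_{g=1}^G \mathrm{MVN}_u(\xi_g,I),\qquad \theta=(\xi_1,\dots,\xi_G)\in\mathbb R^R,\quad R=Gu.$$
Let $L$ be its likelihood and $\pi$ a prior density invariant under the group $S_G$ of label permutations. Then $Z(G)=\int\pi L$.

A *generic estimator of cost $Q$* is a randomised procedure that receives $Q$ independent posterior draws and $Q$ prior draws, and evaluates $\pi L$ at $Q$ adaptively chosen points. It may know the data, and all its other computations are free. The THAMES and bridge sampling are of this form, as are annealing methods implemented through density evaluations.

A posterior is *$\delta$-regular* if, for some log-concave density $q$, it is within total variation distance $\delta$ of
$$q^{\rm sym}(\theta)=\frac1{G!}\sum_{\sigma\in S_G}q(\sigma\theta).$$
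We call draws from $q$ *perfectly relabelled*. This weakens the usual description of a mixture posterior as approximately $G!$ symmetric Gaussian modes.

**Theorem 3.1.** *For every $\varepsilon\in(0,1/2)$ there is a $c>0$ such that the following holds for all large $G$, for $u=G^{12}$ and for any data. Suppose that a generic estimator returns $Z(G)$ to within a factor $e^{cG}$, with probability at least $2/3$, for every symmetric prior whose posterior is $e^{-G^2/50}$-regular. Then its cost is at least*
$$(G!)^{1/2-\varepsilon}.$$
*This remains true if the draws are perfectly relabelled, and if $q$ is uniform on a convex body lying between the centred balls of radii $1/2$ and $2$.*

**Remark 1.** In the proof, the mass of a single mode is known in advance up to a factor $1+o(1)$. The only unknown is the number of distinct relabelled copies of that mode. So the hard quantity is exactly the correction factor discussed by Neal (1999).

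When components have one scalar parameter, sorting identifies the labels. This does not make the problem tractable.

**Corollary 3.2.** *Let $u=1$. For infinitely many $G$, every generic estimator that returns $Z(G)$ to within a factor $2$, with probability at least $2/3$, on all $\exp(-G^{1/7})$-regular posteriors has cost at least $\exp(G^{1/13})$.*

### 3.2 Choosing the number of components of a Gaussian mixture

The priors behind Theorem 3.1 are irregular, and the estimator sees them only through draws and evaluations. We now drop both features. Consider the conjugate model
$$
\begin{gathered}
Y_i\mid\tau,\mu,\Sigma\ \overset{\text{i.i.d.}}{\sim}\ \sum_{g=1}^G\tau_g\mathrm{MVN}_d(\mu_g,\Sigma_g),\qquad \tau\sim\mathrm{Dirichlet}(1,\dots,1),\\
\mu_g\mid\Sigma_g\sim\mathrm{MVN}_d(0,\Sigma_g/\kappa),\qquad \Sigma_g\sim\mathrm{InvWis}(\phi,\phi I),
\end{gathered}\tag{1}
$$
with independent component parameters.

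An algorithm receives the data $Y_1,\dots,Y_n$, the hyperparameters $\kappa,\phi$ and a range $G_1\le G\le G_2\le n$, all in binary. It may request independent posterior draws for any $G$ in the range, including the allocation vectors.

Some assumption is needed for a hardness result, because $\mathrm P=\mathrm{NP}$ would make $Z(G)$ approximable (Stockmeyer, 1985). We use the following standard one.

**Assumption SXDH** (symmetric external Diffie–Hellman). *There is an efficiently generated family of groups $\mathbb G_1,\mathbb G_2$ of prime order $\ell$ with a non-degenerate bilinear pairing. Elements have unique encodings. Recognising encodings, multiplying and pairing take time polynomial in $\log\ell$. In each group, with generator $g$ and uniform exponents $a,b,c$, no polynomial-time algorithm distinguishes $(g^a,g^b,g^{ab})$ from $(g^a,g^b,g^c)$ with non-negligible advantage.*

**Theorem 3.3.** *Assume SXDH and fix $d\ge2$. There is a $c>0$ such that no randomised polynomial-time algorithm with access to these draws performs either of the following tasks with probability at least $2/3$ on every input:*

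*(a) estimating $\log Z(G_2)$ to within $G_2^{\,c}$;*

*(b) returning a $G$ in the range with $Z(G)\ge \exp(-G_2^{\,c})\max_{G_1\le G'\le G_2}Z(G')$.*

*The same holds when the covariance matrices are known to equal $I$.*

**Remark 2.** The hard inputs come with a polynomial-time program that samples every candidate posterior with negligible error. The theorem holds even if the algorithm is given this program.

**Remark 3.** Nobile's (2004) identity gives $Z(G-1)/Z(G)=p_0(G)(n+G-1)/(G-1)$, where $p_0(G)$ is the posterior probability that a given component is empty. Draws therefore show which of two neighbouring models is better, unless they are nearly tied. The hard task in Theorem 3.3 is to compare two local maxima of $Z$ separated by a deep valley.

## 4 Discussion

Precision, generality and polynomial cost cannot be had together. This does not conflict with the consistency of the THAMES. It shows that a loss of precision or speed on some posteriors is shared by every competitor. Any guarantee of efficiency must use further structure, such as limited overlap, Gaussian modes or well-specified data.

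Both theorems concern worst cases, and they have further limits.

Theorem 3.1 uses dependent priors and large component parameters. It also uses the exponentially small perturbation allowed by $\delta$-regularity. We do not know what happens when $\delta=0$, nor whether the exponent $1/2$ is optimal.

Theorem 3.3 is conditional and concerns classical computation. Its inputs have a very vague prior on the means and a concentrated prior on the covariance matrices. Draws are supplied only for the candidate range. Whether the problem is hard for data generated by the model remains open.

## Supplement A: proofs for generic estimators

We build a random convex body with a hidden symmetry group $H\le S_G$. Its relabellings give $G!/|H|$ almost disjoint copies, so $Z$ reveals $|H|$. We then show that draws and evaluations do not.

Throughout, $G$ is large, $R=G^{13}$, $Q\le(G!)^{1/2-\varepsilon}$ and $|H|\le e^G$. A quantity is *negligible* if it is $O(e^{-c'G^3})$ for some $c'>0$. It stays negligible after multiplication by $e^{O(G^2)}$. "With high probability" means with probability $1-o(1)$, uniformly in $H$. Volume is scaled so that the unit ball has volume 1.

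### A.1 Constructing the posteriors

Put
$$\rho=\frac1{10\sqrt G},\qquad s=e^{-2G^2},\qquad t(x)=\frac{R(|x|^2-1)}{2G},\qquad B=\{x:t(x)\le G\},$$
$$D_j=\{x:|x|\le2,\ |\sigma x-x|\ge j\rho\text{ for all }\sigma\ne\mathrm{id}\}.$$
For $0\le a\le G$, the set $\{t\le a\}$ has volume $(1+o(1))e^{Ga}$.

For a uniform point $x$ of $B$, the ratio $|\xi_g-\xi_{g'}|^2/(2|x|^2)$ has the $\mathrm{Beta}(u/2,(R-u)/2)$ law, with mean $1/G$. Outside an event of negligible probability, all $|\xi_g-\xi_{g'}|^2$ therefore exceed $1/G$, and then $x\in D_{14}$. Hence $B\setminus D_{14}$ has negligible volume.

Let
$$X=\{z\in s\mathbb Z^R\cap D_{10}:\ G/4\le t(z)\le G\},$$
and attach to each $z\in X$ the cube of side $s$ centred at $z$. The union of the cubes differs from $B$ by volume $O(e^{G^2/3})$. The group $S_G$ acts freely on $X$. Any ball of radius $4\rho$ contains a negligible fraction of $X$.

Let $W$ be the centred Gaussian field with covariance $k(x,y)=\exp(-G^4|x-y|^2/2)$. Define
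$$W_H(x)=|H|^{-1/2}\sum_{h\in H}W(hx),\qquad V(z)=W_H(z)+s\,\zeta_{Hz}\quad(z\in X),$$
with one independent standard normal variable $\zeta_{Hz}$ for each $H$-orbit. The covariance of $V$ is
$$k_H(z,z')=\sum_{h\in H}k(hz,z')+s^2\,\mathbb 1\{z'\in Hz\}\ \ge 0.$$
Set $\omega=G!\,e^{-G^3/200}$, which is negligible. Then $|k_H(z,z)-1-s^2|\le\omega$, and
$$k_H(z,z')\le\omega\quad\text{if no point of }Hz\text{ is within }\rho\text{ of }z'.\tag{2}$$

Call $z\in X$ *active* if $V(z)>t(z)$. Let $f_H$ be the indicator of the union of those cubes whose centres have an active point in their $S_G$-orbit. This function is symmetric. It will play the role of $\pi L$.

### A.2 Proving that the posteriors are regular

**Lemma A.1.** *There is a number $v$, independent of $H$, such that with high probability:*

*(i) $\int f_H=(1+o(1))\,v\,G!/|H|$.*

*(ii) There is a convex body $K$, lying between the centred balls of radii $1/2$ and $2$, whose uniform density $q$ is within $O(e^{-G^2/40})$ of the uniform law on the active cubes. Moreover, $f_H/\int f_H$ is within $O(e^{-G^2/40})$ of $q^{\rm sym}$. Both distances are in total variation.*

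*Proof.* **Counting the copies.** Let $\bar\Phi$ be the standard normal tail. Let $v$ be the volume of one cube times $\sum_{z\in X}\bar\Phi(t(z)/\sqrt{1+s^2})$. Since $t\le G$ on $X$, we have $v\ge e^{G^2/2}/(4G)$.

Each summand equals the probability that $z$ is active, up to a negligible error. By (2), all but a negligible fraction of pairs $(z,z')$ have negligible covariance, so their activity probabilities factorise up to a negligible error. By Chebyshev's inequality, the active cubes have volume $(1+o(1))v$ with high probability.

If $\sigma\notin H$, then (2) applies to $z$ and $\sigma z$. As $t\ge G/4$,
$$P(z\text{ and }\sigma z\text{ active})\le e^{-G^2/33}P(z\text{ active})+\text{negligible}.$$
Sum over $\sigma$ and $z$, and apply Markov's inequality. With high probability, all but a fraction $O(e^{-G^2/40})$ of the active points $z$ have no active point in their $S_G$-orbit outside $Hz$.

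This proves (i). It also shows that $f_H/\int f_H$ is within $O(e^{-G^2/40})$ of the symmetrised uniform law on the active cubes.

**Convexity.** For $j=0,1,2$, consider the process $G^{-2j}\partial_e^jW_H(x)$, indexed by $x\in D_1$ and unit vectors $e$. Its variance is $O(1)$, because the terms with $h\neq\mathrm{id}$ are negligible. Its increments have standard deviation $O(G^2|H|^{1/2})(|x-x'|+|e-e'|)$. Dudley's entropy bound gives an expected absolute supremum of $O(\sqrt{RG})$. Hence, with high probability,
$$|\partial_e^jW_H(x)|\le G^{2j+1}\sqrt R\qquad(x\in D_1,\ |e|=1,\ j=0,1,2).\tag{3}$$

It follows that, for $x,y\in D_3$,
$$|W_H(y)-W_H(x)-\nabla W_H(x)\cdot(y-x)|\le3G^5\sqrt R\,|x-y|^2.$$
If $|x-y|<\rho$, the segment lies in $D_1$ and this is Taylor's theorem. Otherwise $G^2|x-y|\ge1$, and the cases $j=0,1$ of (3) suffice.

Put $F(x)=|x|^2-(2G/R)W_H(x)$. Since $6G^6/\sqrt R<1$, the function $F$ lies on $D_3$ above each of its tangent planes at points of $D_3$. Therefore
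$$\bar F(y)=\sup_{x\in D_3}\{F(x)+\nabla F(x)\cdot(y-x)\}$$
is convex and equals $F$ on $D_3$. By (3), $\bar F(y)\le|y|^2+o(1)$ for $|y|\le2$. So $K=\{y\in B:\bar F(y)\le1\}$ is a convex body between the two stated balls. A point $x\in B\cap D_3$ belongs to $K$ exactly when $W_H(x)\ge t(x)$.

**Comparison with the cubes.** Let $x$ lie in the cube of $z\in X$. The events $\{W_H(x)\ge t(x)\}$ and $\{z\text{ active}\}$ can disagree only if
$$|V(z)-t(z)|\le e^{-G^2}\quad\text{or}\quad|W_H(x)-V(z)|+|t(x)-t(z)|>e^{-G^2}.$$
Both events have probability $O(e^{-G^2})$. For the second, note that $|t(x)-t(z)|$ and the standard deviation of $W_H(x)-V(z)$ are at most $e^{O(G)}s$.

The expected volume of disagreement inside the cubes is thus $O(1)$. With high probability, $K$ and the active cubes differ by volume $O(e^{G^2/3})=O(e^{-G^2/7}v)$. This proves (ii). ∎

By Lemma A.1, both ordinary and perfectly relabelled draws can be simulated from independent uniform active points. The total error over $Q$ draws is $o(1)$. We may therefore give the estimator $Q$ such points instead.

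### A.3 Proving that only points near known active points matter

We define a *restricted experiment* whose rules do not mention $H$. To *inspect* $z$ means to read $V(z)$. An inspected point that is active becomes an *anchor*.

1. Generate a list of $\lceil e^{G^2}\rceil$ independent uniform points of $X$. Inspect them in order until $Q$ active entries are found, and give these to the estimator. Stop if the list runs out.
2. When the estimator evaluates in the cube of $z\in X$, inspect those points of the $S_G$-orbit of $z$ that are within $\rho$ of an existing anchor. Answer 1 if one of them is active, and 0 otherwise. Evaluations outside the cubes return 0.

At most $M=\lceil e^{G^2}\rceil+Q\,G!=e^{O(G^2)}$ points are inspected.

**Lemma A.2.** *With high probability, the list does not run out and every answer agrees with $f_H$.*

*Proof.* With high probability a fraction at least $e^{-G^2/2}/(5G)$ of $X$ is active, which gives the first claim.

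Given the past, the value on a newly inspected $H$-orbit is normal with variance at least $s^2$. So, outside an event of negligible probability, every anchor $a$ satisfies $V(a)>t(a)+G\omega$. Call this event $\mathcal M$.

Condition on the list and on the estimator's own randomness. Let $E_{z,i}$ be the event that the $i$th evaluation concerns the orbit of $z$, and that no point of $Hz$ is within $\rho$ of an anchor existing at that time. If the $i$th answer is wrong, then $E_{z,i}$ holds for some active $z$.

Consider the shifted field $V'=V-(G/4)\,k_H(z,\cdot)$. Since $k_H\ge0$, inactive points remain inactive. On $E_{z,i}\cap\mathcal M$, all anchors found before the $i$th evaluation remain active, by (2). The experiment run with $V'$ is therefore identical up to that evaluation, and $V'$ also satisfies $E_{z,i}$.

The Gaussian change of mean formula now gives
$$
\begin{aligned}
P(E_{z,i})&=\mathbb E\Big[\mathbb 1_{E_{z,i}}(V')\exp\Big(\tfrac G4V(z)-\tfrac{G^2}{32}k_H(z,z)\Big)\Big]\\
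&\ge e^{G^2/48}\,P(E_{z,i}\cap\mathcal M\cap\{z\text{ active}\}),
\end{aligned}
$$
because an active $z$ has $V(z)>G/4$. For each $i$, we have $\sum_zP(E_{z,i})\le G!$. The probability of a wrong answer is therefore at most $Q\,G!\,e^{-G^2/48}+o(1)=o(1)$. ∎

### A.4 Proving that a large subgroup can be hidden

**Lemma A.3.** *There are $c=c(\varepsilon)>0$ and a subgroup $H$ with $e^{3cG}\le|H|\le e^G$ such that the restricted experiments for $H$ and for the trivial group are at total variation distance $o(1)$. The subgroup may depend on the estimator.*

*Proof.* **Few permutations are tested.** Run the experiment with the trivial group. Call $\sigma\ne\mathrm{id}$ *exposed* if $|\sigma z-z'|<\rho$ for some inspected $z,z'$.

The sum of $V$ over $m=RG$ distinct points of one orbit has variance at most $2m$. They are all active with probability at most $e^{-mG^2/64}$. There are at most $|X|(G!)^m$ such choices, and $|X|=e^{O(RG^2)}$. So, with high probability, every orbit has fewer than $RG$ active points, and there are at most $A=Q(1+RG)$ anchors. With high probability, the orbits of different list entries are also at least $4\rho$ apart.

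Every inspected point is a list entry or lies within $\rho$ of an anchor. Recall that different points of one orbit are at least $10\rho$ apart. There are three cases.

- An ordered pair of anchors $a,a'$ admits at most one $\sigma$ with $|\sigma a-a'|<3\rho$.
- An anchor $a$ admits at most one pair $(\sigma,y)$, with $y$ in the list, such that $|\sigma a-y|<2\rho$. This accounts for $\sigma$ and $\sigma^{-1}$.
- Pairs of list entries expose nothing.

Thus at most $A^2+2A$ permutations are exposed.

**An unexposed subgroup is invisible.** Fix the list and the estimator's randomness. The transcript is then the vector $w$ of values at the successive distinct inspected points, and it determines those points. Suppose that it exposes no element of $H$.

Multiplying successive conditional densities shows that its densities in the two experiments are the centred normal densities with covariance matrices $\Gamma$ and $\Gamma_H$. These matrices are $k_{\{\mathrm{id}\}}$ and $k_H$ evaluated at the inspected points. We have $\Gamma\succeq s^2I$, and the entries of $\Gamma_H-\Gamma$ are at most $\omega$ in absolute value. Hence
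$$(1-\eta)\Gamma\preceq\Gamma_H\preceq(1+\eta)\Gamma,\qquad\eta=M\omega/s^2,$$
where $\eta$ is negligible.

The log ratio of the second density to the first is therefore at least $-\eta(M+w^\intercal\Gamma^{-1}w)$. Under the trivial group, $w^\intercal\Gamma^{-1}w$ is the sum of the squared standardised innovations. It has mean at most $M$, so it is at most $M^2$ with high probability. The total variation distance is consequently at most
$$P_{\{\mathrm{id}\}}(\text{some element of }H\text{ is exposed})+o(1).\tag{4}$$

**Choosing the subgroup.** Fix a prime $r>2/\varepsilon$. A family of $\lfloor G/r\rfloor$ disjoint $r$-cycles generates a copy of $\mathbb F_r^{\lfloor G/r\rfloor}$. By the Gilbert–Varshamov bound, this contains a linear code $H_0$ of relative distance at least $1-2/r$ and rate bounded away from zero. Thus $e^{3cG}\le|H_0|\le e^G$ for some $c>0$.

A non-identity element of $H_0$ has $j\le G/r$ cycles of length $r$ and at most $2G/r+r$ fixed points. Its centraliser has order $r^jj!\,(G-rj)!\le(G!)^{3/r+o(1)}$. A uniformly random conjugate $H$ of $H_0$ therefore contains any given $\sigma\neq\mathrm{id}$ with probability at most $(G!)^{-1+3/r+o(1)}$.

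The experiment for the trivial group does not depend on $H$. So the average of (4) over $H$ is at most
$$(A^2+2A)(G!)^{-1+3/r+o(1)}+o(1)=o(1).$$
Some conjugate does at least as well as the average. ∎

### A.5 Proving Theorem 3.1 and Corollary 3.2

By Lemmas A.1–A.3, a procedure using $Q$ draws and $Q$ evaluations distinguishes $f_H$ from $f_{\{\mathrm{id}\}}$ with advantage $o(1)$. Their integrals concentrate around two values whose ratio is at least $e^{3cG}$. An estimate within a factor $e^{cG}$, correct with probability $2/3$, would distinguish them with advantage $1/3-o(1)$.

It remains to realise these functions as posteriors. Let $f$ be any symmetric indicator function supported in a fixed ball. Take integers $J\gg Q^2$ and $J'\gg JQ$. Choose a constant $a>0$, independent of $f$, so small that $m=a\int f/L\le1/J$.

Take $J'$ disjoint balls of unit volume centred at points of the form $(\xi,\dots,\xi)$. Place them so far away that $L$ is as small as we wish on them, and select $J$ of them at random. Let $\pi$ equal $af/L$, plus $1/J$ on $J-1$ of the selected balls, plus $1/J-m$ on the last one. This is a symmetric probability density, and $\pi L$ is arbitrarily close to $af$ in $L^1$.

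Outside an event of arbitrarily small probability, each prior draw falls in a new, uniformly random ball of density $1/J$. Likewise, no evaluation finds a selected ball that a prior draw has not already shown. All this can be simulated without knowing $f$. A generic estimator therefore yields a procedure of the kind just excluded. By Lemma A.1, the posteriors belong to the stated class with high probability. This proves Theorem 3.1. ∎

For Corollary 3.2, take $\varepsilon=1/4$ and $T=e^{G^2}$. Encode $x=(x_{gi})\in(\mathbb R^u)^G$ with $|x|\le2$, together with tags $y\in[0,T]^G$, by the $G'=G(u+1)$ scalars
$$\theta_{g0}=y_g,\qquad\theta_{gi}=3Ti+y_g+x_{gi}\quad(1\le i\le u).$$
This map is an affine bijection onto its image. Suppose that the tags are more than 6 apart, which fails with probability $O(G^2/T)$ for uniform tags. Sorting the scalars then recovers $(x,y)$ up to a common permutation of the index $g$.

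Define $f'=f_H(x)$ at every permutation of such an encoding, and $f'=0$ elsewhere. Then $\int f'$ is a known multiple of $\int f_H$. Draws and evaluations of $f'$ can be simulated one for one from those of $f_H$.

The image of the uniform law on $K\times[0,T]^G$ is log-concave, so $f'/\int f'$ is $O(e^{-G^2/40})$-regular with high probability. Realise $f'$ as a posterior as above. Since $G'=G^{13}+G$, the regularity parameter is below $\exp(-G'^{1/7})$, and $(G!)^{1/4}\ge\exp(G'^{1/13})$. ∎

## Supplement B: proofs for conjugate Gaussian mixtures

We first obtain a set that is easy to sample but hard to count. We then represent its members by clusterings of points in the plane.

### B.1 Proving that samples do not reveal the number of solutions

**Lemma B.1.** *Under SXDH there are two computationally indistinguishable distributions on pairs consisting of a Boolean circuit and a key, both of size polynomial in $\log\ell$. The circuit has $\ell$ solutions under the first distribution and $\ell^2$ under the second. In both cases, the same polynomial-time procedure uses the key to generate independent uniform solutions.*

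*Proof.* Write $[A]_i$ for the matrix obtained by raising the generator of $\mathbb G_i$ to the entries of $A$. Let $\mathcal D_{ij}$ be the law of $([A]_2,[C]_1)$, where $(A,C)$ is uniform among the pairs
$$A\in\mathbb F_\ell^{2\times3},\quad C\in\mathbb F_\ell^{3\times2},\quad AC=0,\quad\operatorname{rank}A=i,\quad\operatorname{rank}C=j.$$
The circuit contains $[A]_2$ and accepts the encodings of those $[x]_1\in\mathbb G_1^3$ with $Ax=0$. It checks this using the pairing. It has $\ell^{3-i}$ solutions.

The key is $[C]_1$. Under $\mathcal D_{21}$ and $\mathcal D_{12}$, the columns of $C$ span the kernel of $A$. So $[Cy]_1$ is a uniform solution when $y$ is uniform in $\mathbb F_\ell^2$.

A Diffie–Hellman challenge in $\mathbb G_2$ provides $[A_0]_2$, where
$$A_0=\begin{pmatrix}1&a&0\\b&c&0\end{pmatrix};\qquad\text{put}\qquad C_0=\begin{pmatrix}0&0\\0&0\\1&0\end{pmatrix}.$$
The rank of $A_0$ is 1 if $c=ab$, and 2 otherwise. For independent uniform invertible matrices $U_1,U_2,U_3$, compute $[U_1A_0U_2^{-1}]_2$ and $[U_2C_0U_3]_1$.

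These changes of basis act transitively on pairs with product zero and given ranks. The result thus has law $\mathcal D_{11}$ or $\mathcal D_{21}$, according to the rank of $A_0$. Hence these two laws are indistinguishable. The transposed argument in $\mathbb G_1$ shows that $\mathcal D_{11}$ and $\mathcal D_{12}$ are indistinguishable. ∎

### B.2 Proving that solutions can be represented by planar clusterings

For a non-empty set $C$ of $m$ points, let
$$\mathrm{SS}(C)=\frac1m\sum_{\{P,P'\}\subset C}|P-P'|^2,\qquad e(C)=\mathrm{SS}(C)+0.53-0.51m.$$
Here $\mathrm{SS}(C)$ is the sum of squares about the mean of $C$.

**Lemma B.2.** *Given a circuit with $N$ solutions and an integer $\Delta\geq1$, one can construct $n_1$ points in the plane, in time polynomial in $\Delta$ and the circuit size, with the following properties.*

*(i) The coordinates are polynomially bounded and can be computed to polynomially many digits.*

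*(ii) Every non-empty subset $C$ has $e(C)=0$ or $e(C)\ge0.01$.*

*(iii) There are exactly $N+1$ partitions into blocks with $e=0$. One, the* base partition, *consists of triples and is computable in polynomial time. Each of the others consists of $3\Delta$ pairs and otherwise of triples. They correspond bijectively to the solutions, and each is computable in polynomial time from its solution.*

*Proof.* **Step 1: exact covers.** Add an input bit $x_0$. Modify the circuit so that it accepts $(0,0,\dots,0)$, accepts $(1,x)$ for every original solution $x$, and rejects everything else. Assume that gates have at most two inputs.

Create one element for each node of the circuit, and two elements $w^0,w^1$ for each wire $w$. For each node and each valid assignment $(a_w)$ to its wires, create a set. It contains the element of the node, $w^{a_w}$ for each outgoing wire, and $w^{1-a_w}$ for each incoming wire. At the output gate, allow only assignments with value 1. The exact covers of the elements by these sets correspond bijectively to the accepted inputs.

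Replace each element by three copies, in every set that contains it. Add $6\Delta$ new elements to the set that represents $x_0=0$ at the input node $x_0$. Also add $3\Delta$ pairs that partition these new elements. A cover uses all the pairs if $x_0=1$, and none if $x_0=0$.

Next, replace each set $\{e_1,\dots,e_{3j}\}$ other than the pairs as follows. Introduce new elements $a_i,b_i$ for $1\le i\le3j$, and the triples
$$\{e_i,a_i,b_i\}\quad(1\le i\le3j),\qquad\{a_{3i-2},a_{3i-1},a_{3i}\},\ \{b_{3i-1},b_{3i},b_{3i+1}\}\quad(1\le i\le j),$$
with indices modulo $3j$. Choosing one triple of the first kind forces all of them. Otherwise all triples of the other two kinds are forced. So the covers are preserved bijectively, and every set is now a triple or one of the $3\Delta$ pairs.

**Step 2: planarity.** Draw the incidence graph of sets and elements with straight edges in general position. Cut each edge, from a set $S$ to an element $e$, at its crossings. Identify the last segment with $e$, and make every other segment a new element. In $S$, replace $e$ by the first segment.

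At each crossing, add a new element $z$ and four triples. Each triple consists of $z$ and one adjacent segment from each of the two edges. The triples can be drawn in the four quadrants of the crossing, so the new incidence graph is planar.

In a cover, each crossing covers exactly one adjacent segment on each edge, and each combination arises in exactly one way. If $S$ is chosen, all crossings on its edge must cover their later segment, so $e$ is covered. Otherwise they must all cover their earlier segment. Again the covers are preserved bijectively.

**Step 3: geometry.** A *bar* is the set of four vertices of a rhombus formed by two unit equilateral triangles. Its two vertices at distance $\sqrt3$ are *joints*, and the other two are *side points*.

Represent each triple by the corners of a unit equilateral triangle. Represent each pair by two corners at distance $\sqrt{0.98}$. Represent each element by a tree of bars, glued at joints, of maximum degree 3. Its leaves include one corner from each set containing the element. We require three things:

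- the bar at a corner points directly away from the centre of its triangle or pair;
- bars meet at $120^\circ$ at joints of degree 3;
- bars meet at an angle of at least $170^\circ$ at joints of degree 2.

To construct this, expand the elements into trees of maximum degree 3. Take a planar orthogonal grid drawing of polynomial size (Valiant, 1981), and enlarge it by a large constant. There are finitely many types of grid cell.

In each type, join the junction, if there is one, and the required midpoints of the cell's sides by smooth curves. The curves have radius of curvature at least 100 and long straight ends, and they meet the sides perpendicularly. Away from their ends they stay well apart from each other and from the sides. Step along each curve with chords of length $\sqrt3$. By lengthening the curve continuously, we can make the last joint land exactly on its endpoint.

Call two points *in contact* if their squared distance is less than 2. In this layout the only contacts are:

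- the five unit edges of each bar;
- the sides of the triangles and pairs that represent sets;
- three further unit edges around each joint of degree 3, whose six neighbours form a regular hexagon.

These distance requirements are semialgebraic over $\mathbb Q$. The finitely many cell types can therefore be fixed once with algebraic coordinates, which gives (i).

**Step 4: costs.** A set whose points are all in mutual contact is a singleton, a unit pair, a short pair or a unit triangle. The corresponding values of $e$ are $0.02$, $0.01$, $0$ and $0$.

Suppose that $C$ has $m$ points and $\nu\ge1$ pairs not in contact. Then $\mathrm{SS}(C)\ge0.49(m-1)+\nu/m$, so
$$e(C)\ge\nu/m+0.04-0.02m.$$
This exceeds $0.04$ when $m\le7$. When $m\ge8$, use that each point has at most six contacts, so that $\nu/m\ge(m-7)/2$. This proves (ii).

Now consider a partition into unit triangles and short pairs. It cannot use a triangle formed by a joint of degree 3 and side points of two different bars. Indeed, the other side point of either bar would then lie in no available triangle. So each bar covers its two side points and exactly one of its joints.

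A tree has one more joint than it has bars. Exactly one joint of each tree is therefore covered by a triangle or pair that represents a set. Given that joint, every bar must cover its joint farther from it. The partitions thus correspond bijectively to exact covers. All the correspondences above are explicit, which proves (iii). ∎

### B.3 Proving Theorem 3.3

Apply Lemma B.2 to the circuit of Lemma B.1, with $\Delta=\lceil2\log\ell\rceil$. Thus $N\in\{\ell,\ell^2\}$. Put
$$G_1=n_1/3+1,\qquad G_2=G_1+\Delta.$$
Add $3G_2^2$ copies of one further point, with polynomially bounded coordinates, at distance at least $2n_1$ from all the others. Let $n$ be the total number of points.

For a partition $\mathcal P$ with $j$ blocks, define
$$E(\mathcal P)=\sum_{C\in\mathcal P}\mathrm{SS}(C)+0.53(j-1)-0.51n_1.$$
A block that mixes added and original points has $\mathrm{SS}\ge2n_1^2$. Splitting the added points into several blocks adds at least $0.53$ to $E$. So Lemma B.2 gives $E\ge0.01$, with $N+1$ exceptions for which $E=0$. These are the base partition, with $G_1$ blocks, and $N$ *solution partitions*, with $G_2$ blocks. In each of them the added points form one block.

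**The marginal likelihood.** The data are the points multiplied by $n^2$, padded with zeros to dimension $d$, and rounded to accuracy $e^{-3n}$. Take $\phi=\lceil e^{3n}\rceil$. We choose $\kappa\le e^{-3n}$ below.

By conjugacy, a block of $m$ observations with mean $\bar Y$ and scatter matrix $S$ has marginal likelihood
$$(\pi\phi)^{-md/2}\,\frac{\Gamma_d((\phi+m)/2)}{\Gamma_d(\phi/2)}\Big(\frac{\kappa}{\kappa+m}\Big)^{d/2}\det\Big(I+\frac1\phi\Big(S+\frac{\kappa m}{\kappa+m}\bar Y\bar Y^\intercal\Big)\Big)^{-(\phi+m)/2},$$
where $\pi$ now denotes the usual constant. The data are polynomially bounded. For the block corresponding to $C$, this expression therefore equals
$$(2\pi)^{-md/2}(\kappa/m)^{d/2}\exp\{-n^4\,\mathrm{SS}(C)/2\}\,(1+O(e^{-2n})).$$
The same approximation holds for known identity covariance matrices.

An allocation with counts $n_g$ has prior probability $(G-1)!\prod_gn_g!/(n+G-1)!$. A partition with $j\le G$ blocks arises from $G!/(G-j)!$ allocations. Define
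$$A(G,j)=\frac{G!\,(G-1)!}{(G-j)!\,(n+G-1)!},\qquad U(\mathcal P)=\prod_{C\in\mathcal P}|C|!\,|C|^{-d/2},$$
with $A(G,j)=0$ for $j>G$. Write $\kappa^{d/2}=\gamma\exp(-0.53\,n^4/2)$. Up to an explicit factor that depends on neither $G$ nor $\mathcal P$, the contribution of $\mathcal P$ to $Z(G)$ is
$$A(G,j)\,U(\mathcal P)\,\gamma^j\exp\{-n^4E(\mathcal P)/2\}\,(1+O(e^{-n})).\tag{5}$$

Let $U_1$ be the value of $U$ for the base partition, and $U_2$ its common value for the solution partitions. Choose $\gamma$ so that
$$A(G_1,G_1)\,U_1\gamma^{G_1}=\ell^{3/2}A(G_2,G_2)\,U_2\gamma^{G_2}.\tag{6}$$
This choice does not use $N$. It gives $|\log\gamma|=O(n\log n)$, so $\kappa=\exp(-\Theta(n^4))$. Polynomially many digits specify $\kappa$ to relative accuracy $e^{-3n}$, which is enough.

There are at most $n^n$ partitions. By (5), for each $G$ in the range, those with $E>0$ together contribute at most
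$$\exp\{O(n^2\log n)-n^4/200\}$$
times the contribution of the base partition. Moreover, for $G_1\le G<G_2$,
$$\frac{A(G+1,G_1)}{A(G,G_1)}=\frac{G(G+1)}{(G+1-G_1)(n+G)}\le\frac{G_2^2}{n}\le\frac13.$$
Together with (6) and $3^{-\Delta}\le\ell^{-2}$, this gives
$$\frac{Z(G)}{Z(G_1)}\le(1+o(1))\,3^{-(G-G_1)}\quad(G_1\le G<G_2),\qquad\frac{Z(G_2)}{Z(G_1)}=(1+o(1))\,\frac N{\ell^{3/2}}.\tag{7}$$
The value of $Z(G_1)$ is given explicitly by (5), up to a factor $1+o(1)$.

**Simulating the draws.** For $G<G_2$, the posterior partition is the base partition with probability $1-O(e^{-n})$. For $G=G_2$, its law is within $O(e^{-n}+\ell^{-3/2})$ of the uniform law on the solution partitions. This holds for both values of $N$.

The key of Lemma B.1 generates uniform solutions, and Lemma B.2 converts them into partitions. Assign distinct labels uniformly at random. Then draw the parameters from their conjugate conditional laws, to the requested precision. Since $n\ge\log\ell$, polynomially many such draws are within total variation distance $o(1)$ of exact posterior draws.

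**Conclusion.** As $G_2$ is polynomial in $\log\ell$, there is a $c>0$ with $\exp(G_2^{\,c})\le\ell^{1/3}$ for large $\ell$.

By (7), an answer to task (a) determines whether $N=\ell$ or $N=\ell^2$. An answer to task (b) must be $G_2$ when $N=\ell^2$, and cannot be $G_2$ when $N=\ell$. Either algorithm, run on the simulated draws, would distinguish the two distributions of Lemma B.1 with advantage $1/3-o(1)$. This contradicts SXDH. ∎

## References

Berkhof, J., van Mechelen, I. and Gelman, A. (2003). A Bayesian approach to the selection and testing of mixture models. *Statistica Sinica* 13.

Block, A. and Shetty, A. (2026). Partition function estimation under bounded f-divergence. arXiv:2602.23535.

Dyer, M. and Frieze, A. (1986). Planar 3DM is NP-complete. *Journal of Algorithms* 7.

Dyer, M., Frieze, A. and Kannan, R. (1991). A random polynomial-time algorithm for approximating the volume of convex bodies. *Journal of the ACM* 38.

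Eldan, R. (2011). A polynomial number of random points does not determine the volume of a convex body. *Discrete & Computational Geometry* 46.

Escala, A., Herold, G., Kiltz, E., Ràfols, C. and Villar, J. (2013). An algebraic framework for Diffie–Hellman assumptions. *CRYPTO*.

Ge, R., Lee, H. and Lu, J. (2020). Estimating normalizing constants for log-concave distributions: algorithms and lower bounds. *STOC*.

Ge, R., Lee, H. and Risteski, A. (2018). Beyond log-concavity: provable guarantees for sampling multi-modal distributions using simulated tempering Langevin Monte Carlo. *NeurIPS*.

Hairault, A., Robert, C. P. and Rousseau, J. (2022). Evidence estimation in finite and infinite mixture models and applications. arXiv:2205.05416.

Hunt, H. B., Marathe, M. V., Radhakrishnan, V. and Stearns, R. E. (1998). The complexity of planar counting problems. *SIAM Journal on Computing* 27.

Jerrum, M., Valiant, L. and Vazirani, V. (1986). Random generation of combinatorial structures from a uniform distribution. *Theoretical Computer Science* 43.

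Kempe, J., Pyber, L. and Shalev, A. (2007). Permutation groups, minimal degrees and quantum computing. *Groups, Geometry, and Dynamics* 1.

Koehler, F., Lee, H. and Vuong, T.-D. (2025). Efficiently learning and sampling multimodal distributions with data-based initialization. *COLT*.

Lee, H. and Santana-Gijzen, M. (2025). Sampling from multimodal distributions with warm starts: non-asymptotic bounds for the Reweighted Annealed Leap-Point Sampler. arXiv:2512.17977.

Lee, J. E. and Robert, C. P. (2016). Importance sampling schemes for evidence approximation in mixture models. *Bayesian Analysis* 11.

Lovász, L. and Vempala, S. (2006). Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. *FOCS*.

Mahajan, M., Nimbhorkar, P. and Varadarajan, K. (2012). The planar k-means problem is NP-hard. *Theoretical Computer Science* 442.

Metodiev, M., Perrot-Dockès, M., Latouche, P. and Raftery, A. E. (2025). Efficiently computed marginal likelihoods for multivariate mixture models. arXiv:2504.21812.

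Neal, R. M. (1999). Erroneous results in "Marginal likelihood from the Gibbs output". Note, University of Toronto.

Nobile, A. (2004). On the posterior distribution of the number of components in a finite mixture. *Annals of Statistics* 32.

Simon, D. R. (1997). On the power of quantum computation. *SIAM Journal on Computing* 26.

Stockmeyer, L. (1985). On approximation algorithms for #P. *SIAM Journal on Computing* 14.

Tosh, C. and Dasgupta, S. (2019). The relative complexity of maximum likelihood estimation, MAP estimation, and sampling. *COLT*.

Valiant, L. G. (1981). Universality considerations in VLSI circuits. *IEEE Transactions on Computers* 30.
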